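\documentclass[12pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{ex}{Example}
\newenvironment{demo}{\par\noindent{\em Proof: }}{\hspace*{5mm}$\triangle$\par\bigskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zs}{\mathbb{Z}_{2^s}}
\newcommand{\codi}{\mathcal{C}}
\newcommand{\Span}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\br}{\bar{r}}
\newcommand{\bk}{\bar{k}}
\newcommand{\supp}{\operatorname{supp}}

\title{$\Zs$-linear codes: rank and kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary code is $\Zs$-linear if it is the image of a subgroup of $\Zs^n$ under Carlet's Gray map. Fern\'andez-C\'ordoba, Pujol and Villanueva found the possible ranks and kernel dimensions for $s=2$. Here $s$ is arbitrary. For every length and type, all values of the rank and all values of the dimension of the kernel are determined. For $s\ge3$, it is proved that there is a nonlinear $\Zs$-linear code, of some size $2^N$, with rank $N+\br$ and kernel dimension $N-\bk$ if and only if $1\le\br\le\sum_{i=2}^{2^{s-1}}\binom{\bk}{i}$ and $(\br,\bk)$ is not $(1,3)$, $(1,5)$ or $(1,7)$. The pairs that occur for a prescribed type are determined in two wide ranges of the parameters. The first range contains the whole case $s=2$.
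\end{abstract}

\section{Introduction}

Let $\Zs$ be the ring of integers modulo $2^s$. A subgroup $\codi$ of $\Zs^n$ is called a {\em $\Zs$-additive code}. It is of {\em type} $(n;t_1,\dots,t_s)$ if it is isomorphic to $\Zs^{t_1}\times\Z_{2^{s-1}}^{t_2}\times\dots\times\Z_2^{t_s}$. Carlet's Gray map \cite{Carlet} sends $u=\sum_ju^{(j)}2^j\in\Zs$, where $u^{(j)}\in\{0,1\}$, to the table of values of the Boolean function $u^{(s-1)}+u^{(0)}y_0+\dots+u^{(s-2)}y_{s-2}$. Let $\Phi$ apply it to each coordinate. The binary code $C=\Phi(\codi)$ is called {\em $\Zs$-linear}. For $s=2$ these are the $\Z_4$-linear codes of \cite{Sole}.

Let $C$ be a binary code with $2^N$ words, one of them zero. Its {\em rank}, $rank(C)$, is the dimension of its linear span. Its {\em kernel} is the linear space $\{x\mid C+x=C\}$, whose dimension is denoted by $ker(C)$. We write
$$rank(C)=N+\br,\qquad ker(C)=N-\bk,$$
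and call $(\br,\bk)$ the {\em pair} of $C$. Linear codes have pair $(0,0)$, and both entries are positive for all other codes.

Fern\'andez-C\'ordoba, Pujol and Villanueva \cite{FPV} found all ranks, kernel dimensions and pairs of the $\Z_2\Z_4$-linear codes of a given type. The same questions for $\Z_p\Z_{p^2}$-linear codes were studied by Shi, Wang and Li \cite{SWL}, \cite{LSW}. For $s\ge3$, Dougherty and Fern\'andez-C\'ordoba \cite{DF} gave bounds and existence results under a different Gray map. Under Carlet's map there are criteria for linearity \cite{BBFY}, \cite{ESS}, and there are results on particular families, such as simplex and MacDonald codes \cite{Simplex} and Hadamard codes \cite{HadKer}, \cite{HadZ8}. The Hadamard codes have recently been classified by Bhunia \cite{Bhunia}, and a formula for their rank has been given by Wang and Shi \cite{WS}. To our knowledge, the values taken by the two invariants on arbitrary $\Zs$-linear codes were not known for any $s\ge3$. The arguments of \cite{FPV} do not apply directly, because carries now propagate and the kernel need not come from a subgroup of $\codi$.

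The purpose of this paper is to extend the three theorems of \cite{FPV} to every $s$. For the rank and for the kernel this is done for all types. For the pairs, put
$$M_s(k)=\sum_{i=2}^{2^{s-1}}\binom ki,\qquad e=n-(t_1+\dots+t_s),$$
so that $M_1(k)=0$ and $M_2(k)=\binom k2$. We prove that
$$\br\le\min\bigl(M_s(\bk),\ e+M_{s-1}(\bk)\bigr).$$
For $s=2$, the equality $\br=1$ forces $\bk$ to be even \cite{FPV}. For $s\ge3$, this restriction survives exactly for $\bk\le7$. There are no other restrictions when the $t_j$ are large enough, and thresholds linear in $\br+\bk$ suffice. In particular, we obtain the complete list of pairs for each $s$.

Section \ref{sec:pre} contains the notation and some reductions. The possible ranks are found in Section \ref{sec:rank}, and the possible kernel dimensions in Section \ref{sec:ker}. Section \ref{sec:pairs} deals with the pairs and contains the main result, Theorem \ref{th:pairs}. Section \ref{sec:con} describes what remains open.

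\section{Preliminaries}\label{sec:pre}

Given a type, put $\tau=t_1+\dots+t_s=n-e$. Let $\lambda_1\ge\dots\ge\lambda_n$ be the sequence with $t_i$ terms equal to $s-i+1$, for $1\le i\le s$, and with $e$ zeros. A code of this type is isomorphic to $G=\Z_{2^{\lambda_1}}\times\dots\times\Z_{2^{\lambda_\tau}}$, and $N=\sum_i\lambda_i$. We write $[h]=\{1,\dots,h\}$.

The following is the main result of \cite{FPV} for $\Z_4$-linear codes. For $\Z_2\Z_4$-linear codes of type $(\alpha,\beta;\gamma,\delta;\kappa)$ the answer given there is the same, with $t_1=\delta$ and $e=\beta-(\gamma-\kappa)-\delta$.

\begin{theo}\label{th:FPV}\cite{FPV}
The pairs of the nonlinear $\Z_4$-linear codes of type $(n;t_1,t_2)$ are those with $2\le\bk\le t_1$ and $1\le\br\le\min(e,\binom{\bk}2)$, except that $\br\ne1$ if $\bk$ is odd.
\end{theo}

For $u\in\Zs^n$, let $u^{(j)}\in\Z_2^n$ be the vector of $j$th binary digits. The component-wise product of binary vectors is denoted by $*$. Define $u\oplus v$ and $u\odot v$ by $(u\oplus v)^{(j)}=u^{(j)}+v^{(j)}$ and $(u\odot v)^{(j)}=u^{(j)}*v^{(j)}$. Then (see \cite{TV})
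\begin{equation}\label{eq:xor}
u\oplus v=u+v-2(u\odot v),\qquad \Phi(u\oplus v)=\Phi(u)+\Phi(v).
\end{equation}
We can therefore work in the binary vector space $(\Zs^n,\oplus)$. The word {\em subspace} refers to $\oplus$ and the word {\em subgroup} to $+$. The span of $C$ is the image of the subspace $\Span$ spanned by $\codi$. The kernel of $C$ is the image of the subspace
\begin{equation}\label{eq:ker}
\K=\{u\in\codi\mid 2(u\odot v)\in\codi\text{ for all }v\in\codi\},
\end{equation}
which we call the kernel of $\codi$. It contains the $2^\tau$ codewords of order at most two.

A subspace $X$ such that $2(u\odot v)\in X$ for all $u,v\in X$ is a subgroup. This follows by repeatedly replacing $u+v$ with $(u\oplus v)+2(u\odot v)$ until the second term vanishes.

If $X$ is a subgroup or a subspace, let $X_j=\{u^{(j)}\mid u\in X\cap2^j\Zs^n\}$. These are binary linear codes, and $|X|=\prod_j|X_j|$. We have $\dim\codi_j=t_1+\dots+t_{j+1}$, $\Span_0=\codi_0$, $\K_{s-1}=\codi_{s-1}$ and
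\begin{equation}\label{eq:layers}
\br=\sum_j\dim\Span_j/\codi_j,\qquad \bk=\sum_j\dim\codi_j/\K_j,\qquad \dim\Span_{s-1}/\codi_{s-1}\le e.
\end{equation}

\begin{lemm}\label{lem:ops}
Let $\codi$ be of type $(n;t_1,\dots,t_s)$. The following codes have the same pair as $\codi$:
\begin{enumerate}
\item[(a)] the code $\codi\times2^j\Zs$, $0\le j\le s$, in which any chosen one of $t_1,\dots,t_s,e$ is increased by one;
\item[(b)] the preimage of $\codi$ in $\Z_{2^{s+1}}^n$, which has type $(n;t_1,\dots,t_s,e)$;
\item[(c)] the code $2\codi\subseteq\Z_{2^{s+1}}^n$, which has type $(n;0,t_1,\dots,t_s)$.
\end{enumerate}
\end{lemm}

\begin{demo}
Each operation only appends digits that are free or identically zero.
\end{demo}

For $s\ge2$, every code with $e=0$ arises from (b), and every code with $t_1=0$ from (c). Hence nothing is lost by considering only {\em reduced} types, namely those with $s\ge2$, $t_1\ge1$ and $e\ge1$.

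The next lemma is a standard way of expanding carries; compare \cite{WS}. For $m\in\mathbb N^h$, let $|m|=\sum_i m_i$ and $\supp m=\{i\mid m_i\neq0\}$.

\begin{lemm}\label{lem:exp}
Let $v_1,\dots,v_h\in\Zs^n$ and $v_I=\sum_{i\in I}v_i$. Let $b_m=\prod_i\binom{v_i}{m_i}\bmod2$, computed in each coordinate with representatives in $\{0,\dots,2^s-1\}$. For $\emptyset\ne S\subseteq[h]$, define $w_S\in\Zs^n$ by
$$w_S^{(j)}=\sum_{|m|=2^j,\ \supp m=S}b_m .$$
Then $v_I=\bigoplus_{\emptyset\neq S\subseteq I}w_S$. The vectors $v_I$ and the vectors $w_S$ span the same subspace, and $w_S=0$ if $|S|>2^{s-1}$.
\end{lemm}

\begin{demo}
By Lucas' theorem, the $j$th digit of an integer $a\ge0$ is $\binom a{2^j}\bmod2$. Vandermonde's identity gives the formula for $v_I$, and M\"obius inversion gives $w_S=\bigoplus_{I\subseteq S}v_I$. The last claim holds because $|\supp m|\le|m|$.
\end{demo}

\section{Rank of $\Zs$-additive codes}\label{sec:rank}

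Let $A=\operatorname{Hom}(G,\Zs)$. A code of the given type is the image of an injective map $(\chi_1,\dots,\chi_n):G\to\Zs^n$ with $\chi_i\in A$. For $\chi\in A$, let $f_\chi:G\to\Z_2$ be the top digit, $f_\chi(x)=\chi(x)^{(s-1)}$. Let $W$ be the span of all the $f_\chi$, and put
$$\rho(G)=\dim W.$$
Thus $\rho(G)$ is the rank of the explicit binary matrix $(f_\chi(x))_{\chi\in A,\,x\in G}$, and it depends only on the group $G$.

The key observation is that the linear operator $(\theta f)(x)=f(2x)$ satisfies $\theta f_\chi=f_{2\chi}$. Hence $W$ is a $\Z_2[\theta]$-module with $\theta^sW=0$, and the digits of $\chi$ are $f_\chi,\theta f_\chi,\dots,\theta^{s-1}f_\chi$. Since row rank equals column rank, {\em $rank(C)$ is the dimension of the submodule generated by $f_{\chi_1},\dots,f_{\chi_n}$.} Every homomorphism $2^jG\to\Zs$ extends to $G$, so
\begin{equation}\label{eq:theta}
\dim\theta^jW=\rho(2^jG).
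\end{equation}

\begin{prop}\label{prop:rank}
Every $\Zs$-linear code of type $(n;t_1,\dots,t_s)$ satisfies
$$N\le rank(C)\le\min_{0\le j\le s}\bigl(jn+\rho(2^jG)\bigr).$$
\end{prop}

\begin{demo}
The lower bound is clear. All the functions $\theta^tf_{\chi_i}$, except possibly the $jn$ with $t<j$, lie in $\theta^jW$. Now use (\ref{eq:theta}).
\end{demo}

Let $g_1,\dots,g_\tau$ be the standard generators of $G$. Put $\psi_i(x)=2^{s-\lambda_i}x_i$ for $i\le\tau$, put $\psi_i=0$ for $i>\tau$, and let $A_i$ be the subgroup generated by $\psi_1,\dots,\psi_i$. Any choice of
\begin{equation}\label{eq:tri}
\chi_i=\psi_i+\eta_i,\qquad\eta_i\in A_{i-1}\qquad(1\le i\le n)
\end{equation}
defines an injective map, hence a code of the given type. Let $U_i$ be the submodule generated by $f_{\chi_1},\dots,f_{\chi_i}$, and let $o_i(\chi)$ be the least $t\ge0$ such that $\theta^tf_\chi\in U_{i-1}$. Note that $o_i(2^j\chi)=\max(o_i(\chi)-j,0)$.

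\begin{lemm}\label{lem:tri}
For the code (\ref{eq:tri}), $\dim U_i/U_{i-1}=o_i(\chi_i)=\max(\lambda_i,o_i(\eta_i))$.
\end{lemm}

\begin{demo}
The first equality holds because $U_i/U_{i-1}$ is cyclic and $\theta$ is nilpotent. If $t<\lambda_i$, then $\theta^tf_{\chi_i}$ has value $1$ at $2^{\lambda_i-1-t}g_i$, where every function in $U_{i-1}$ vanishes. If $t\ge\lambda_i$, then $2^t\chi_i=2^t\eta_i$.
\end{demo}

\begin{theo}\label{th:rank}
There is a $\Zs$-linear code of type $(n;t_1,\dots,t_s)$ with rank $r$ if and only if
$$N\le r\le\min_{0\le j\le s}\bigl(jn+\rho(2^jG)\bigr).$$
\end{theo}

\begin{demo}
Choose $\eta_1,\dots,\eta_n$ in turn so that each $o_i(\eta_i)$ is as large as possible, and put $\nu_i=\max(\lambda_i,o_i(\eta_i))$. Every $\chi\in A$ can be written as $\eta+\zeta$ with $\eta\in A_{i-1}$ and $2^{\lambda_i}\zeta=0$. Then $\theta^{\nu_i}f_\chi=\theta^{\nu_i}f_\eta\in U_{i-1}$. Thus $\theta^{\nu_i}$ annihilates $W/U_{i-1}$, and in particular $\nu_1\ge\dots\ge\nu_n$.

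By Lemma \ref{lem:tri}, $f_{\chi_i}$ is an element of maximal order in $W/U_{i-1}$, so it generates a direct summand. By induction,
$$W\cong\Z_2[\theta]/(\theta^{\nu_1})\times\dots\times\Z_2[\theta]/(\theta^{\nu_n})\times W/U_n .$$
For $j=\nu_n$, the last factor is annihilated by $\theta^j$. Hence $\rho(2^jG)=\sum_i(\nu_i-j)=\dim U_n-jn$, and the code attains the upper bound of Proposition \ref{prop:rank}.

For $1\le i\le n$ and $0\le j\le s$, consider the code
$$(\chi_1,\dots,\chi_{i-1},\ \psi_i+2^j\eta_i,\ \psi_{i+1},\dots,\psi_n).$$
By Lemma \ref{lem:tri}, its rank is $\nu_1+\dots+\nu_{i-1}+\max(\lambda_i,\nu_i-j)+\lambda_{i+1}+\dots+\lambda_n$. These numbers cover all integers from $\sum\lambda_i$ to $\sum\nu_i$.
\end{demo}

\begin{ex}\label{ex:Z8}
Let $G=\Z_8^a\times\Z_4^b\times\Z_2^c$. The space $W$ is invariant under setting a variable equal to zero. As in \cite{WS}, it therefore splits according to the set of variables that occur in a monomial. Let $x,y,z,w$ be distinct variables in $\Z_8$, let $u,v$ be distinct variables in $\Z_4$, and let subscripts denote digits here. Expanding by Lemma \ref{lem:exp}, a basis of $W$ consists of the $N$ digits and the functions
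\begin{gather*}
x_0x_1;\qquad x_0y_0,\ \ x_0y_1,\ \ x_1y_0,\ \ x_1y_1+x_0y_0(x_1+y_1);\qquad x_0u_0,\ \ x_1u_0;\qquad u_0v_0;\\
x_0y_0z_0,\ \ x_1y_0z_0+x_0y_1z_0+x_0y_0z_1;\qquad x_0y_0u_0;\qquad x_0y_0z_0w_0 .
\end{gather*}
Hence the values of $\br$ for $\Z_8$-linear codes of type $(n;a,b,c)$ are the integers from $0$ to
$$\min\Bigl(2e+c,\ \ e+\tbinom a2,\ \ a+4\tbinom a2+2ab+\tbinom b2+2\tbinom a3+b\tbinom a2+\tbinom a4\Bigr).$$
For $a=0$ this is $\min(e,\binom b2)$, the bound of \cite{FPV}.
\end{ex}

\section{Kernel dimension of $\Zs$-additive codes}\label{sec:ker}

We begin with the restrictions. The first lemma extends the parity argument of \cite{FPV}, which rests on an alternating bilinear form. For $s\ge3$ the form need not be bilinear, but we show that it is bilinear whenever $\bk\le7$.

\begin{lemm}\label{lem:one}
Suppose that $\br=1$ and $\bk$ is odd. Then $\bk\ge9$ and $s\ge3$. If $s=3$, then also $t_1\ge3$.
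\end{lemm}

\begin{demo}
By (\ref{eq:layers}), $\Span_j\ne\codi_j$ for exactly one $j$. Let $\pi$ be reduction modulo $2^{j+1}$. Counting gives $\Span\cap\ker\pi=\codi\cap\ker\pi$, and then $\codi=\{u\in\Span\mid\pi u\in\pi\codi\}$. So $\pi\codi$ has the same pair and the same $t_1$ as $\codi$, and we may assume that $j=s-1$.

There is then a vector $z\in\Span\setminus\codi$ of order two, and $\Span=\codi\cup(\codi+z)$ is a subgroup. Let $\xi:(\Span,+)\to\Z_2$ be the homomorphism that vanishes exactly on $\codi$. In this proof we write $uv$ for $u\odot v$ and $Du$ for $2u$. The map $D$ preserves both $\oplus$ and $\odot$. For $u,v\in\Span$ we have $\xi(Du)=0$, and $D(uv)\in\Span$ by (\ref{eq:xor}). Put
$$B(u,v)=\xi(u\oplus v)+\xi(u)+\xi(v)=\xi(D(uv)).$$
The set $Q=\{u\in\Span\mid B(u,\cdot)=0\}$ is a subspace with $z\in Q$ and $Q\cap\codi=\K$. Therefore $\dim\Span/Q=\bk$. Next put
$$T(u,v,w)=B(u\oplus v,w)+B(u,w)+B(v,w)=B(D(uw),D(vw))=\xi(D^2(uvw)).$$
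This function is symmetric. It vanishes if two arguments are equal or if one lies in $Q$. The same computation gives
\begin{equation}\label{eq:four}
T(u\oplus u',v,w)+T(u,v,w)+T(u',v,w)=\xi(D^3(uu'vw)).
\end{equation}

If $T=0$, then $B$ is an alternating bilinear form with radical $Q$, and $\bk$ is even. So $T\ne0$, which requires $s\ge3$. If $s=3$, then $T$ is an alternating trilinear form in $u^{(0)},v^{(0)},w^{(0)}\in\codi_0$, so $t_1\ge3$. It remains to exclude $\bk\le7$.

{\em Claim.} Let $y_1,\dots,y_d\in\Zs^n$, $d\ge2$, and let $y^S$ be the $\odot$-product of the $y_i$ with $i\in S$. Suppose that $y^S\in\Span$ for all nonempty proper subsets $S$ of $[d]$, and that $\xi(Dy^{[d]})=1$. Then these $2^d-2$ vectors $y^S$ are linearly independent modulo $Q$.

To see this, let $u$ be a nonempty $\oplus$-sum of them. Take a maximal set $S$ occurring in the sum, with complement $S'$, and write $y=y^{[d]}$. Then $uy^{S'}=y\oplus v$, where $v\in\Span$ is a sum of products over proper subsets. Since $yv\in\{0,y\}$ and $Dy\in\Span$,
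$$B(u,y^{S'})=\xi(Dy\oplus Dv)=\xi(Dy)+\xi(Dv)+\xi(D^2(yv))=1.$$
Thus $u\notin Q$, which proves the claim.

Now assume that $\bk\le7$. Since $2^4-2>7$, we have $\xi(Dy^{[4]})=0$ for every quadruple whose proper products lie in $\Span$. One such quadruple is $(D^2u,D^2u',D^2v,D^2w)$ with $u,u',v,w\in\Span$. So $T$ is trilinear, by (\ref{eq:four}).

Choose $x_1,x_2,x_3$ with $T(x_1,x_2,x_3)=1$. By the claim with $y_i=Dx_i$, the six vectors $Dx^S$, $\emptyset\neq S\subsetneq[3]$, are independent modulo $Q$. Hence $\Span$ is spanned by $Q$, these six vectors and one vector $w$. We have
$$T(w,Dx^S,Dx^{S'})=\xi\bigl(D^2(w\,Dx^{S\cup S'})\bigr).$$
If $S\cup S'\neq[3]$, this is zero because $D(w\,Dx^{S\cup S'})\in\Span$. If $S\cup S'=[3]$, it is zero because the proper products of $(Dw,D^2x_1,D^2x_2,D^2x_3)$ lie in $\Span$. The same holds with any element of $\Span$ in place of $w$. So $T$ vanishes on all triples from our spanning set, and $T=0$. This is a contradiction.
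\end{demo}

\begin{lemm}\label{lem:Z8}
Let $s=3$ and $k_j=\dim\codi_j/\K_j$, so that $\bk=k_0+k_1$. Then
$$\br\le e+\min\Bigl(\tbinom{k_0}2,\ t_3+\tbinom{k_1}2\Bigr).$$
\end{lemm}

\begin{demo}
Let $P$ be the span of $\codi_0*\codi_0$. Modulo $4$, the group $\codi+2P$ is a subspace by (\ref{eq:xor}). Hence $\Span_1\subseteq\codi_1+P$. The product $*$ on $\codi_0$ is bilinear, and it is alternating modulo $\codi_1$. By (\ref{eq:ker}), $\K_0*\codi_0\subseteq\codi_1$ and $(\K_1\cap\codi_0)*\codi_0\subseteq\codi_2$. Therefore $\dim(\codi_1+P)/\codi_1\le\binom{k_0}2$ and $\dim(\codi_2+P)/\codi_2\le\binom{k_1}2$. Since $\dim\codi_2/\codi_1=t_3$, the result follows from (\ref{eq:layers}).
\end{demo}

\begin{prop}\label{prop:ker}
For a $\Zs$-linear code of reduced type, $\bk\in\{0,2,3,\dots,N-\tau\}$. Moreover, when $e=1$:
\begin{enumerate}
\item[(a)] if $s=2$, or if $s=3$ and $t_1=1$, then $\bk$ is even;
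\item[(b)] if $s=3$ and $t_3=0$, then $\bk\ne3$.
\end{enumerate}
\end{prop}

\begin{demo}
We have $|\K|\ge2^\tau$. Also $\bk\ne1$, because the union of a subspace and one of its cosets is a subspace. In case (a), $\br\le1$ by (\ref{eq:layers}) or by Lemma \ref{lem:Z8}. In case (b), $\bk=3$ would give $\br\le1$ by Lemma \ref{lem:Z8}. Now apply Lemma \ref{lem:one}.
\end{demo}

In the constructions we identify codewords with elements of $G$. For $\mu=(\mu_1,\dots,\mu_\tau)$ with $1\le\mu_i\le\lambda_i$, let
$$H_\mu=\{x\in G\mid 2^{\mu_i-1}\text{ divides }x_i\text{ for all }i\},\qquad d(\mu)=\sum_i(\mu_i-1).$$
The index of $H_\mu$ in $G$ is $2^{d(\mu)}$. Usually, one extra coordinate is enough to make $H_\mu$ the kernel.

\begin{lemm}\label{lem:check}
Let $\sigma=\mu_1=\max_i\mu_i\ge2$, and assume one of the following:
\begin{enumerate}
\item[(i)] $\sigma\ge4$;
\item[(ii)] $\mu_1=\mu_2=3$;
\item[(iii)] $\sigma\le3$, $\mu_i\le2$ for $i\ge2$, and $d(\mu)$ is even.
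\end{enumerate}
Then there are odd integers $a_i$ such that, for $\chi(x)=\sum_i2^{s-\mu_i}a_ix_i$, the code $(\psi_1,\dots,\psi_\tau,\chi)$ has kernel $H_\mu$.
\end{lemm}

\begin{demo}
Dropping zero digits, regard $\chi$ as a map to $\Z_{2^\sigma}$ with coefficients $c_i=2^{\sigma-\mu_i}a_i$. We choose the $a_i$ so that
\begin{equation}\label{eq:choice}
a_1\equiv3\pmod4,\qquad\sum_ic_i\not\equiv1\pmod{2^{\sigma-1}}.
\end{equation}
In case (i), one of $a_1=3$ and $a_1=7$ works. In case (ii), one of $a_2=1$ and $a_2=3$ works. In case (iii), the sum is $d(\mu)$ modulo $2$ if $\sigma=2$, and $3+2d(\mu)$ modulo $4$ if $\sigma=3$, so the second condition is automatic.

By (\ref{eq:ker}), $x$ is in the kernel if and only if
\begin{equation}\label{eq:crit}
\chi(2(x\odot y))=2(\chi(x)\odot\chi(y))\qquad\text{for all }y\in G.
\end{equation}
If $x\in H_\mu$, both sides vanish. Conversely, assume (\ref{eq:crit}) and take $y=2^jg_i$ with $j\le\mu_i-2$. Let $P_{ij}$ be the set of positions $l\le\sigma-2$ in which $2^jc_i$ has digit $1$. It is nonempty, and (\ref{eq:crit}) says that $\chi(x)^{(l)}=x_i^{(j)}$ for all $l\in P_{ij}$.

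Since $a_1\equiv3\pmod 4$, we have $j,j+1\in P_{1j}$ for $j\le\sigma-3$. Thus the digits $\chi(x)^{(l)}$, $l\le\sigma-2$, have a common value, which is shared by all $x_i^{(j)}$ with $j\le\mu_i-2$. If this value were $1$, we would have $-1\equiv\chi(x)\equiv-\sum_ic_i\pmod{2^{\sigma-1}}$, contrary to (\ref{eq:choice}). So $x\in H_\mu$.
\end{demo}

\begin{theo}\label{th:ker}
For every reduced type, each value of $\bk$ allowed by Proposition \ref{prop:ker} is attained by a $\Zs$-linear code of that type.
\end{theo}

\begin{demo}
The code $(\psi_1,\dots,\psi_n)$ has $\bk=0$. For $\bk\ge2$, let $\mu$ be the lexicographically largest sequence with $d(\mu)=\bk$. If Lemma \ref{lem:check} applies to $\mu$, we take its code and append $e-1$ zero coordinates.

Otherwise $\bk$ is odd, $\mu_1\le3$ and $\mu_2\le2$. This means that $s=2$, or that $s=3$ and either $t_1=1$ or $\bk=3$. Let $l\ge2$ be the last index with $\mu_l=2$. Let $\mu'$ be obtained from $\mu$ by changing $\mu_l$ to $1$. Let $\mu''$ have entries $2$ in positions $1$ and $l$, and $1$ elsewhere. Both satisfy (iii), so Lemma \ref{lem:check} gives maps $\chi'$ and $\chi''$. By (\ref{eq:crit}), the code $(\psi_1,\dots,\psi_\tau,\chi',\chi'')$ has kernel $H_{\mu'}\cap H_{\mu''}=H_\mu$. This settles the case $e\ge2$.

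For $e=1$, the only allowed case left is $s=3$, $t_1\ge2$, $t_3\ge1$ and $\bk=3$. The code $\{(x,y,-x,x+y+4z)\mid x,y,z\in\Z_8\}$ has type $(4;2,0,1)$. Its free digits are those of $x$ and $y$ and the top digit of the last coordinate. Up to linear terms, the other digits are $0$, $x^{(0)}x^{(1)}$ and $x^{(0)}y^{(0)}$. Hence its kernel is given by $x^{(0)}=x^{(1)}=y^{(0)}=0$, and $\bk=3$. Lemma \ref{lem:ops}(a) completes the proof.
\end{demo}

In particular, for a reduced type with $s\ge4$, every integer from $\tau$ to $N$ other than $N-1$ is a kernel dimension.

\section{Pairs of rank and kernel dimension of $\Zs$-additive codes}\label{sec:pairs}

As in \cite{FPV}, we bound the rank by representing the cosets of the kernel by subset sums. Here the summands have to be chosen one digit at a time.

\begin{prop}\label{prop:pairs}
For $s\ge2$, every $\Zs$-linear code satisfies
\begin{equation}\label{eq:main}
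\br\le\min\bigl(M_s(\bk),\ e+M_{s-1}(\bk)\bigr).
\end{equation}
\end{prop}

\begin{demo}
For each $j$, choose words of $\codi\cap2^j\Zs^n$ whose $j$th digits form a basis of $\codi_j/\K_j$, and say that these words have level $j$. By (\ref{eq:layers}), we obtain $\bk$ words $v_1,\dots,v_{\bk}$ in total.

Let $I\ne J$ be subsets of $[\bk]$, and let $j$ be the least level occurring in their symmetric difference. Then $v_I-v_J$ is divisible by $2^j$, and its $j$th digit is not in $\K_j$. The same is true of $v_I\oplus v_J$, so $v_I\oplus v_J\notin\K$. By counting, $\codi=\bigcup_I(\K\oplus v_I)$. By Lemma \ref{lem:exp}, $\Span$ is spanned by $\K$ and the $w_S$ with $1\le|S|\le2^{s-1}$. Hence $\br+\bk\le\bk+M_s(\bk)$.

Let $(\br',\bk')$ be the pair of the reduction of $\codi$ modulo $2^{s-1}$. The reduction of $\K$ lies in the kernel of this code, so (\ref{eq:layers}) gives $\bk'\le\bk$ and $\br\le\br'+e$. By the first part, $\br'\le M_{s-1}(\bk)$.
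\end{demo}

The next construction shows that (\ref{eq:main}) is sharp. It uses a chain of binary codes that is compatible with the product $*$, a device also found in \cite{BBFY}. The chain is taken large enough to lie in the kernel and small enough to miss the carries $w_S$.

\begin{prop}\label{prop:cons}
Let $s\ge2$, $\bk\ge2$ and $\binom{\bk}2\le\br\le M_s(\bk)$. There is a $\Zs$-linear code with pair $(\br,\bk)$ such that
$$t_1=\bk,\quad t_2=0,\quad t_j\le2^{j-2}(\br+\bk)\ \ (3\le j\le s),\quad e=\max(0,\br-M_{s-1}(\bk)).$$
\end{prop}

\begin{demo}
Put $q=2^{s-1}$. List the nonempty subsets of $[\bk]$ by increasing size, and let $\Sigma$ consist of the first $\bk+\br$. Then $\Sigma$ contains all sets of size one or two, its members have size at most $q$, and it is closed under taking nonempty subsets. Let $\Delta$ be the set of all $m\in\mathbb N^{\bk}$ such that
\begin{itemize}
\item $\supp m\in\Sigma$, and all nonzero entries of $m$ after the first are equal to $1$;
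\item $|m|\le q$, with equality only if $|\supp m|>q/2$.
\end{itemize}
The set $\Delta\cup\{0\}$ is closed downwards in the component-wise order. An element of $\Delta$ is determined by $\supp m$ and $|m|$.

Index the coordinates by $a\in\Delta$, and let $v_i$ have entry $a_i$ in coordinate $a$. In the notation of Lemma \ref{lem:exp}, $b_m$ has entries $\prod_i\binom{a_i}{m_i}\bmod 2$. Such an entry is $0$ unless $m\le a$, and it is $1$ if $m=a$. Hence the $b_m$ with $m\in\Delta$ form a basis of $\Z_2^\Delta$, and $b_m=0$ for $m\notin\Delta\cup\{0\}$.

Let $P_d$ be the span of the $b_m$ with $1\le|m|\le d$. By Lucas' theorem, $b_m*b_{m'}=b_{m''}$, where $m''$ is the bitwise OR of $m$ and $m'$. Therefore $P_d*P_{d'}\subseteq P_{d+d'}$. Consider the subspaces
$$\Gamma=\{u\mid u^{(j)}\in P_{2^j}\text{ for all }j\},\qquad L=\{u\mid u^{(j)}\in P_{2^j-1}\text{ for all }j\}.$$
They satisfy $2(\Gamma\odot\Gamma)\subseteq\Gamma$, $2(L\odot\Gamma)\subseteq L$ and $2\Gamma\subseteq L\subseteq\Gamma$. So both are subgroups, and $L+v=L\oplus v$ for $v\in\Gamma$, by (\ref{eq:xor}).

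Let $\epsilon_i$ be the $i$th unit vector of $\mathbb N^{\bk}$. Then $v_i^{(j)}=b_{2^j\epsilon_i}$, so $v_i\in\Gamma$. It follows that
$$\codi=\bigcup_{I\subseteq[\bk]}(L+v_I)=\bigcup_{I\subseteq[\bk]}(L\oplus v_I)$$
is a subgroup whose kernel contains $L$. The $2^{\bk}$ cosets have different lowest digits, and $L$ is the set of codewords with lowest digit zero.

If $i\in I$ and $l\ne i$, then $2(v_I\odot v_l)$ has lowest digit zero, and its next digit involves the basis vector $b_{\epsilon_i+\epsilon_l}$, so it is not in $P_1$. Thus $2(v_I\odot v_l)\notin\codi$ and $v_I\notin\K$. Hence $\K=L$, which has index $2^{\bk}$ in $\codi$.

By Lemma \ref{lem:exp}, $\Span$ is spanned by $L$ and the $w_S$. If $S\notin\Sigma$, then $w_S=0$. If $S\in\Sigma$, let $j$ be least with $2^j\ge|S|$. There is an $m\in\Delta$ with support $S$ and $|m|=2^j$. The basis vector $b_m$ occurs in the $j$th digit of $w_S$, but not in that of any other $w_{S'}$ or of any word of $L$. Therefore $\dim\Span/L=|\Sigma|=\bk+\br$, and the pair is $(\br,\bk)$.

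Finally, $\codi_0=P_1$ and $\codi_j=P_{2^j-1}$ for $j\ge1$. So $t_1=\bk$ and $t_2=0$. For $j\ge3$, $t_j$ counts the $m\in\Delta$ with $2^{j-2}\le|m|<2^{j-1}$, and there are at most $2^{j-2}|\Sigma|$ of them. Likewise, $e$ counts the $m\in\Delta$ with $|m|=q$, that is, the members of $\Sigma$ of size greater than $q/2$.
\end{demo}

The bound $9$ of Lemma \ref{lem:one} is also sharp. We use the cubic function $\mathrm{wt}/4$ on a doubly even code, familiar from the theory of code loops \cite{Griess}.

\begin{lemm}\label{lem:nine}
For every odd $\bk\ge9$, there is a $\Z_8$-linear code of type $(\bk-1;\bk-6,3,1)$ with pair $(1,\bk)$.
\end{lemm}

\begin{demo}
Let $X$ be the set of $x\in\Z_8^7$ such that $x^{(0)}$ is in the binary $[7,3]$ simplex code and $x^{(1)}$ has even weight. Since the simplex code is self-orthogonal, the subspace $X$ is a subgroup. Its type is $(7;3,3,1)$. Put $h=\bk-9$ and
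$$\codi=\Bigl\{\Bigl(x,\ z,\ \sum_ix_i+2\sum_lz_l\Bigr)\ \Big|\ x\in X,\ z\in\Z_8^h\Bigr\}.$$
The two lower digits of the last coordinate are linear in the digits of $(x,z)$. Up to linear terms, its top digit is
$$F=\frac{\mathrm{wt}(x^{(0)})}4+\frac{\mathrm{wt}(x^{(1)})}2+\sum_{l<l'}z_l^{(0)}z_{l'}^{(0)}\pmod2 .$$
So $\br=1$, and the kernel corresponds to the directions in which the derivative of $F$ is constant.

The three summands involve separate variables, ranging over spaces of dimensions $3$, $6$ and $h$. The first is the indicator of $x^{(0)}\neq0$, whose derivative in a direction $u\ne0$ is the indicator of $\{0,u\}$. The other two are quadratic forms with nondegenerate polar forms, because $7$ is odd and $h$ is even. So no summand has a constant derivative in a nonzero direction, and the kernel has codimension $9+h$.
\end{demo}

\begin{theo}\label{th:pairs}
Let $(n;t_1,\dots,t_s)$ be a reduced type, and let $\br,\bk$ be positive integers with $\bk\le t_1$. If $s\ge3$, assume also that $t_2\ge3$ and that $t_j\ge2^{j-2}(\br+\bk)$ for $3\le j\le s$. Then there is a $\Zs$-linear code of this type with rank $N+\br$ and kernel dimension $N-\bk$ if and only if both of the following hold:
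\begin{enumerate}
\item[(a)] $\br\le\min\bigl(M_s(\bk),\ e+M_{s-1}(\bk)\bigr)$;
\item[(b)] if $\br=1$ and $\bk$ is odd, then $s\ge3$ and $\bk\ge9$.
\end{enumerate}
\end{theo}

\begin{demo}
The conditions are necessary by Proposition \ref{prop:pairs} and Lemma \ref{lem:one}. Assume that they hold, so that $\bk\ge2$. By Lemma \ref{lem:ops}(a), it is enough to find a code with this pair whose parameters $t_1,\dots,t_s,e$ do not exceed the given ones.

If $\br\ge\binom{\bk}2$, use Proposition \ref{prop:cons}. If $\br=1$ and $\bk$ is odd, use Lemma \ref{lem:nine}. That code has $e=1$, and for $s\ge4$ its preimage has $t_4=1$ and all later parameters zero.

In the remaining cases, Theorem \ref{th:FPV} gives a $\Z_4$-linear code of type $(\bk+\br;\bk,0)$. For $s=2$ it serves, because (a) gives $\br\le e$. For $s\ge3$ we take its preimage, which has type $(\bk+\br;\bk,0,\br,0,\dots,0)$.
\end{demo}

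For $s=2$, the inequality $\bk\le t_1$ holds for every code, so Theorem \ref{th:pairs} reduces exactly to Theorem \ref{th:FPV}. If the type is not prescribed, no hypothesis is needed for any $s$.

\begin{coro}\label{cor:pairs}
Let $s\ge3$. The pairs of the nonlinear $\Zs$-linear codes are exactly those with
$$1\le\br\le\sum_{i=2}^{2^{s-1}}\binom{\bk}i,\qquad(\br,\bk)\notin\{(1,3),(1,5),(1,7)\}.$$
The same is true for the Gray images of the subgroups of $\Z_2^{\alpha_1}\times\Z_4^{\alpha_2}\times\dots\times\Zs^{\alpha_s}$, where $\alpha_1,\dots,\alpha_s$ vary freely.
\end{coro}

\begin{demo}
Necessity is given by Proposition \ref{prop:pairs} and Lemma \ref{lem:one}. For existence, take $e$ and all $t_j$ large in Theorem \ref{th:pairs}. For mixed alphabets, identify $\Z_{2^j}$ with $2^{s-j}\Zs$, which only appends zero digits.
\end{demo}

\begin{ex}
The possible values of $\br$ for small $\bk$ are as follows.
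\begin{center}
\begin{tabular}{c|cccccccc}
$\bk$&2&3&4&5&6&7&8&9\\\hline
$\Z_4$&1&2--3&1--6&2--10&1--15&2--21&1--28&2--36\\
$\Z_8$&1&2--4&1--11&2--25&1--50&2--91&1--154&1--246
\end{tabular}
\end{center}
Any binary code with pair $(\br,\bk)$ is a union of $2^{\bk}$ cosets of its kernel, so $\br\le2^{\bk}-\bk-1$. This bound equals $M_s(\bk)$ once $2^{s-1}\ge\bk$. Moreover, the graph of the monomial $x_1\cdots x_k$, $k\ge2$, has pair $(1,k)$. Hence $(1,3)$, $(1,5)$ and $(1,7)$ are the only pairs of binary codes that are not the pair of a $\Zs$-linear code for any $s$.
\end{ex}

For a fixed type, Theorem \ref{th:pairs} concerns the pairs for which $\br+\bk$ is not too large. We finish with a result that reaches the opposite corner. By Proposition \ref{prop:rank} with $j=s-1$ and Proposition \ref{prop:ker}, all pairs lie in the rectangle
$$\br\le E=\sum_{i>t_1}(s-1-\lambda_i),\qquad\bk\le N-\tau.$$

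\begin{theo}\label{th:bulk}
Let $s\ge3$ and $e\ge2$. Let $h\ge1$ satisfy $h+2\le t_1$ and $\binom h2\ge n-t_1-2$. Then every $(\br,\bk)$ with
$$2(s-1)\le\br\le E,\qquad(h+2)(s-1)\le\bk\le N-\tau$$
is the pair of a $\Zs$-linear code of type $(n;t_1,\dots,t_s)$.
\end{theo}

\begin{demo}
Choose $\mu$ with $d(\mu)=\bk$ and $\mu_1=\dots=\mu_{h+2}=s$. We define a code of the form (\ref{eq:tri}). For $i\le t_1$, let $\eta_i=0$. For $t_1<i\le n-2$, let $\eta_i=2^{j_i}(\psi_{p_i}+\psi_{q_i})$, where the $\{p_i,q_i\}$ are distinct two-element subsets of $[h]$; these imitate the columns of weight two in \cite{FPV}. Let $\eta_{n-1}$ and $\eta_n$ be given by Lemma \ref{lem:check}, applied to the variables $x_1,\dots,x_{h+1}$ and $x_{h+1},\dots,x_\tau$ respectively, with the corresponding parts of $\mu$.

To compute the rank, let $i>t_1$. Suppose that $\eta(g_p)$ and $\eta(g_q)$ are odd and that each of $\chi_1,\dots,\chi_{i-1}$ vanishes at $g_p$ or at $g_q$. The functional $f\mapsto f(g_p+g_q)+f(g_p)+f(g_q)$ then vanishes on $U_{i-1}$ but not on the digit $\eta^{(1)}$. On the other hand, $\eta^{(0)}\in U_{t_1}$. So $o_i(\eta)=s-1$.

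This applies to $\psi_{p_i}+\psi_{q_i}$, to $\eta_{n-1}$ with $\{p,q\}=\{h,h+1\}$, and to $\eta_n$ with $\{p,q\}=\{h+1,h+2\}$. By Lemma \ref{lem:tri},
$$rank(C)-N=2(s-1)+\sum_{t_1<i\le n-2}\max(0,\ s-1-\lambda_i-j_i),$$
which equals $\br$ for suitable $j_i\ge0$.

It remains to show that the kernel is $H_\mu$. Adding an element of order two does not affect membership in either set. Let $x\in H_\mu$, so that we may assume $x_1=\dots=x_{h+2}=0$. Let $u$ be its codeword and let $v\in\codi$. The word $2(u\odot v)$ is zero in the coordinates $i\le h+2$ and $i>\tau$. In each other coordinate $i$, it is divisible by $2^{s-\lambda_i+\mu_i}$. It is therefore the codeword of some $z\in G$ with $2^{\mu_i}\mid z_i$ for all $i$. Thus $x$ is in the kernel.

Conversely, let $x$ be in the kernel. By (\ref{eq:ker}), it stays in the kernel after puncturing, and also after shortening at coordinates where it vanishes. Keeping only the coordinates $1,\dots,h+1,n-1$, Lemma \ref{lem:check} shows that $2x_1=\dots=2x_h=0$. We may thus assume $x_1=\dots=x_h=0$. Now shorten at $1,\dots,h$ and keep only the coordinates $h+1,\dots,\tau,n$. Lemma \ref{lem:check} gives $x\in H_\mu$.
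\end{demo}

If $t_1\ge\sqrt{2n}+4$, one can take $h=\lceil\sqrt{2n}\rceil+1$. The whole rectangle is then filled, except possibly for the first $2s-2$ values of $\br$ and the first $O(s\sqrt n)$ values of $\bk$.

\begin{ex}\label{ex:fail}
One might hope that, for every type, the conditions of Theorems \ref{th:rank} and \ref{th:ker} together with (a) and (b) of Theorem \ref{th:pairs} are sufficient. This is false. For the type $(15;5,0,0)$, the pair $(20,5)$ satisfies all of them, but Lemma \ref{lem:Z8} gives $\br\le11$ when $\bk=5$.

More generally, let $s=3$, $\bk\ge5$, $e=\binom{\bk}2$ and $\br=2e$. Then (a) and (b) hold, and Lemma \ref{lem:Z8} forces $t_3\ge\br/2$. So the hypothesis on $t_3$ in Theorem \ref{th:pairs} has the right order of magnitude.
\end{ex}

\section{Conclusion}\label{sec:con}

For every $s$ and every type, we found all ranks and all kernel dimensions of $\Zs$-linear codes. The ranks form an interval, whose upper end is read from the action of doubling on the digit functions. For reduced types, the only gap in the kernel dimensions is $N-1$, unless $s\le3$ and $e=1$. We also found, for every $s$, all the pairs $(\br,\bk)$ that occur.

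Two questions are left open. First, for $s\ge3$ and a prescribed type, Theorems \ref{th:pairs} and \ref{th:bulk} do not decide every pair, and Example \ref{ex:fail} shows that further restrictions appear outside their ranges. Second, we gave a closed form for the constant $\rho(G)$ of Theorem \ref{th:rank} only for $s\le3$. For larger $s$ it is the rank of an explicit matrix, independent of $n$, and a general formula would be of interest.

\end{document}
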